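\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Gm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Hh}{\mathrm{H}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\R}{R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{SPLITTING COHOMOLOGY CLASSES OF TORI BY MEANS OF BRAUER GROUPS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Rosengarten's theorems on splitting cohomology classes of tori, and of finite groups of multiplicative type, over a global function field of characteristic $p$. The proof reduces the problem to splitting finitely many Brauer classes, and uses neither arithmetic duality nor a Grunwald-Wang theorem. It also gives the optimal bound: a $p^n$-torsion class is split by a cyclic extension of degree $p^n$. The previous result was a solvable extension of degree at most $(p^n)^{1+cm\log(m)^3}$, where $m$ is the degree of a Galois splitting field of the group.
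\end{abstract}

\tableofcontents

\section{Introduction}

A torsor under a torus $T$ over a field $K$ has a point over an extension $E/K$ exactly when $E$ splits its class $\xi \in \Hh^1(K,T)$, that is, when $\xi_E = 0$. The order of $\xi$ is called its period, and the greatest common divisor of the degrees of its finite splitting fields is called its index. The period divides the index. Over global fields, Borovoi and Reichstein \cite{BR} and Borovoi \cite{Borovoi} bounded the index by powers of the period, more generally for reductive groups, and showed that the two need not be equal.

For a class of $p$-power order over a global function field of characteristic $p$, Rosengarten \cite{Rosengarten} studied two finer questions:
\begin{itemize}
\item[(1)] How small can a separable splitting field of $p$-power degree be?
\item[(2)] Which infinite extensions are certain to contain a splitting field?
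\end{itemize}
We derive his answers to both from a single criterion, and in doing so settle (1) completely. We use his terminology.

\begin{definition}
Let $\ell$ be a prime. An algebraic extension $L/K$ is {\em $\ell$-primary} if all of its finite subextensions have $\ell$-power degree over $K$. When $K$ is a global function field, $L/K$ is {\em locally infinite} if $[L_u:K_v] = \infty$ whenever $u$ is a place of $L$ above a place $v$ of $K$.
\end{definition}

The first result, which concerns (2), is \cite[Th.\,1.3]{Rosengarten}. The prime $\ell$ may or may not be the characteristic.

\begin{theorem}
\label{infinite}
If $L$ is a locally infinite, $\ell$-primary Galois extension of a global function field and $T$ is a torus over $L$, then $\Hh^i(L,T)[\ell^\infty] = 0$ for all $i>0$.
\end{theorem}

\begin{corollary}
Over a global function field, a cohomology class of a torus that has positive degree and $\ell$-power order is split by a cyclic extension of $\ell$-power degree.
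\end{corollary}

\begin{proof}
Apply Theorem \ref{infinite} to the $\Z_\ell$-extension obtained by enlarging the constant field. A class that vanishes there vanishes in a finite layer.
\end{proof}

As for (1), \cite[Th.\,1.6]{Rosengarten} splits a $p^n$-torsion class by a separable solvable $p$-primary extension of degree at most $(p^n)^{1+cm\log(m)^3}$. Here $m$ is the degree of a Galois extension splitting the torus, and $c>0$ is an absolute constant. The next theorem implies this for every $c > 0$.

\begin{theorem}
\label{quantitative}
Let $T$ be a torus over a global function field $K$ of characteristic $p$, and let $i,n>0$. Every $\xi \in \Hh^i(K,T)[p^n]$ is split by a cyclic Galois extension of $K$ of degree $p^n$.
\end{theorem}

\begin{remark}
If $\xi$ has order exactly $p^n$, then restriction and corestriction show that $p^n$ divides the degree of every finite separable splitting field. So the bound is optimal, and the correct exponent, asked for after \cite[Th.\,1.6]{Rosengarten}, is $1$. The statement is special to the prime $p$. For instance, if $p \neq 2$ and $\sqrt{-1} \in K$, there are torsors under $K$-tori of period $2$ and index divisible by $4$ \cite[Th.\,0.4]{Borovoi}.
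\end{remark}

The same argument treats finite group schemes. Theorem \ref{infinitemult} is \cite[Th.\,1.9]{Rosengarten}, and Theorem \ref{quantitativemult} improves \cite[Th.\,1.10]{Rosengarten} in the way just described.

\begin{theorem}
\label{infinitemult}
If $L$ is as in Theorem \ref{infinite} and $M$ is a finite $L$-group scheme of multiplicative type whose order is a power of $\ell$, then $\Hh^2(L,M)=0$.
\end{theorem}

\begin{theorem}
\label{quantitativemult}
Let $M$ be a finite group scheme of multiplicative type over a global function field $K$ of characteristic $p$, and let $n>0$. Every $\xi \in \Hh^2(K,M)[p^n]$ is split by a cyclic Galois extension of $K$ of degree $p^n$.
\end{theorem}

The proofs in \cite{Rosengarten}, like the one in \cite[\S5]{Borovoi}, first make the class locally trivial and then split the resulting Tate-Shafarevich class. In \cite{Rosengarten} this takes local and global flat duality, a cochain-level extension of the global pairing, and new theorems of Grunwald-Wang type. (The latter have their own interest, and we do not reprove them.)

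Our idea is to lift the class, before localizing, to a group that satisfies the Hasse principle. Hilbert's theorem 90 reduces everything to $\Hh^2$ of a torus $T$. If $T$ splits over $F$, then it is a quotient of some $\R_{F/K}(\Gm)^r$, and for reasons of cohomological dimension the resulting map $\Br(F)^r \to \Hh^2(K,T)$ is surjective on $N$-torsion for every $N$. So it is enough to split $r$ Brauer classes over $F$, and this is a condition on local degrees at finitely many places. In characteristic $p$, one Artin-Schreier character suffices to meet that condition.

The ingredients are classical. Resolutions like those of Lemma \ref{resolution} appear, in finer form, in the work of Colliot-Th\'el\`ene and Sansuc \cite{CTS}. The lifting step is a variant of the surjectivity of corestriction in top degree \cite[Ch.\,I, \S3.3]{SerreGC}. Killing Brauer classes by large local degrees is the method of \cite[Ch.\,II, \S3.3]{SerreGC}, and the lifting of cyclic extensions of degree $p$ to degree $p^n$ goes back to Albert and Witt. What we add is their combination in Proposition \ref{criterion} and the resulting bound $p^n$, which we have not found in the literature.

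In \S\ref{degreesection} we construct the extensions, in \S\ref{brauersection} we carry out the reduction to Brauer classes, and in \S\ref{splittingsection} we prove the four theorems.

\subsection*{Conventions and standard facts}

Cohomology is fppf cohomology, which for tori is Galois cohomology \cite[Ch.\,III, Th.\,3.9]{MilneEC}. Besides weak approximation and Artin-Schreier theory, we use the following textbook results.
\begin{itemize}
\item[(A)] Over any field, the character group $X^*$ gives an exact anti-equivalence between algebraic groups of multiplicative type and discrete Galois modules that are finitely generated over $\Z$ \cite[Th.\,12.23]{MilneAG}.
\item[(B)] If $F/k$ is finite separable and $P = \R_{F/k}(\Gm)^r$, then $\Hh^1(E,P) = 0$ and $\Hh^2(E,P) = \Br(F\otimes_k E)^r$, functorially in the field extension $E/k$. This is Shapiro's lemma together with Hilbert's theorem 90.
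\item[(C)] Let $K$ be a global function field of characteristic $p$, and let $A$ be a discrete $\ell$-primary torsion Galois module. Then $\Hh^j(K,A)=0$ for $j \geq 2$ if $\ell = p$, and for $j \geq 3$ if $\ell \neq p$ \cite[Ch.\,II, \S2.2, Prop.\,3 and \S4.2, Prop.\,11]{SerreGC}.
\item[(D)] For a global function field $F$, the local invariants define an injection $\Br(F) \hookrightarrow \bigoplus_w \Q/\Z$, the sum being over the places of $F$ \cite[Th.\,8.1.17]{NSW}. Restriction to a finite extension of $F_w$ multiplies the invariant by the degree \cite[Ch.\,XIII, \S3, Prop.\,7]{SerreLF}.
\end{itemize}

\section{Extensions with large local degrees}
\label{degreesection}

In this section $K$ is a global function field of characteristic $p$, $F/K$ is a finite Galois extension, $\Sigma$ is a finite set of places of $F$, and $n>0$. For a finite Galois extension $E/K$ and a place $w$ of $F$, put
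\[
d_w(E) := [EF_w : F_w].
\]
This is the local degree of $EF/F$ at every place above $w$. It is also the order of the image in $\Gal(E/K)$ of the absolute Galois group of $F_w$, so it divides $[E:K]$.

\begin{lemma}
\label{insideL}
A locally infinite, $\ell$-primary Galois extension $L/K$ has a finite Galois subextension $E/K$ such that $\ell^n \mid d_w(E)$ for all $w \in \Sigma$.
\end{lemma}

\begin{proof}
For each place $v$ of $K$, the degree $[EK_v:K_v]$ tends to infinity as $E$ increases through the finite Galois subextensions of $L$. Choose $E$ so that this degree is at least $\ell^n[F:K]$ for all $v$ below $\Sigma$. For $w \in \Sigma$ above $v$ we get
\[
d_w(E) = [EF_w:K_v]/[F_w:K_v] \geq \ell^n,
\]
and $d_w(E)$ is a power of $\ell$.
\end{proof}

\begin{lemma}
\label{cyclic}
There is a cyclic extension $E/K$ of degree $p^n$ such that $d_w(E) = p^n$ for all $w \in \Sigma$.
\end{lemma}

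\begin{proof}
We may assume that $\Sigma$ is nonempty. By weak approximation, there is $t \in K$ with a simple pole at every place below $\Sigma$. For $j>0$ prime to $p$, let $\chi_j \in \Hh^1(K,\Z/p\Z)$ be the Artin-Schreier character of the equation $x^p - x = t^j$.

Let $w \in \Sigma$ lie above $v$. The $\chi_j$ have pairwise distinct restrictions to $K_v$. Indeed, for $j>j'$ the element $t^j - t^{j'}$ has a pole of order $j$, while for $x \in K_v$ a pole of $x^p-x$ has order divisible by $p$. A character over $K_v$ that becomes trivial over $F_w$ factors through the finite group $\Gal(F_w/K_v)$, so only finitely many $\chi_j$ become trivial over $F_w$. As $\Sigma$ is finite, some $\chi_j$ is nontrivial over $F_w$ for every $w \in \Sigma$.

By (C), $\Hh^2(K,\Z/p^{n-1}\Z) = 0$, so this $\chi_j$ lifts to a character $\chi \in \Hh^1(K,\Z/p^n\Z)$. For $w \in \Sigma$, the restriction of $\chi$ to $F_w$ is nonzero modulo $p$, hence surjects onto $\Z/p^n\Z$. Take $E$ to be the fixed field of $\ker(\chi)$.
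\end{proof}

\section{Reduction to Brauer classes}
\label{brauersection}

\begin{lemma}
\label{resolution}
Let $F/k$ be a finite Galois extension of arbitrary fields. Let $T$ be a $k$-torus and $M$ a finite $k$-group scheme of multiplicative type, both split by $F$. There are exact sequences
\[
1 \to S \to P \to T \to 1, \qquad 1 \to M \to S' \to P' \to 1,
\]
where $S,S'$ are tori split by $F$, and $P,P'$ are powers of $\R_{F/k}(\Gm)$. They induce injections
\[
\Hh^1(E,T) \hookrightarrow \Hh^2(E,S), \qquad \Hh^2(E,M) \hookrightarrow \Hh^2(E,S'),
\]
functorial in the field extension $E/k$.
\end{lemma}

\begin{proof}
Let $\Gamma := \Gal(F/k)$. A finitely generated $\Z[\Gamma]$-module $Y$ has a presentation $0 \to \Lambda \to \Z[\Gamma]^r \to Y \to 0$, and $\Lambda$ is a lattice. Dualizing over $\Z$ gives an exact sequence of $\Gamma$-modules
\[
0 \to \Hom(Y,\Z) \to \Hom(\Z[\Gamma]^r,\Z) \to \Hom(\Lambda,\Z) \to \Ext^1_{\Z}(Y,\Z) \to 0.
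\]
The middle terms are the character groups of $\R_{F/k}(\Gm)^r$ and of a torus split by $F$. For $Y = \Hom(X^*(T),\Z)$, the outer terms are $X^*(T)$ and $0$. For $Y = \Hom(X^*(M),\Q/\Z)$, they are $0$ and $\Hom(Y,\Q/\Z) = X^*(M)$. By (A) we obtain the two sequences. The induced maps are injective because $\Hh^1(E,P) = \Hh^1(E,P') = 0$ by (B).
\end{proof}

The next lemma is well known, and we include its short proof.

\begin{lemma}
\label{divisible}
For a torus $S$ over a global function field $K$, the group $\Hh^2(K,S)$ is divisible, and $\Hh^i(K,S)=0$ for $i \geq 3$.
\end{lemma}

\begin{proof}
Let $p$ be the characteristic, $K_s$ a separable closure, and $A := S(K_s) \simeq (K_s^\times)^{\dim S}$. For a prime $\ell$ we have an exact sequence of Galois modules
\[
0 \to A[\ell] \to A \xrightarrow{\ \ell\ } A \to 0 \quad (\ell \neq p), \qquad
0 \to A \xrightarrow{\ \ell\ } A \to A/\ell A \to 0 \quad (\ell = p).
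\]
By (C), $\Hh^j(K,A[\ell]) = 0$ for $j \geq 3$ in the first case, and $\Hh^j(K,A/\ell A) = 0$ for $j \geq 2$ in the second. In both cases, multiplication by $\ell$ on $\Hh^i(K,A)$ is therefore surjective for $i \geq 2$ and injective for $i \geq 3$. This holds for every $\ell$, and Galois cohomology is torsion in positive degrees, so the lemma follows.
\end{proof}

\begin{proposition}
\label{lift}
Let $F/K$ be a finite Galois extension of global function fields, let $G$ be a $K$-group scheme split by $F$, and let $\xi \in \Hh^i(K,G)[N]$ with $N > 0$. Assume either that $G$ is a torus and $i>0$, or that $G$ is finite of multiplicative type and $i=2$. Then there are $\beta_1,\dots,\beta_r \in \Br(F)[N]$ such that a finite Galois extension $E/K$ splits $\xi$ whenever $EF$ splits all of the $\beta_j$.
\end{proposition}

\begin{proof}
If $i \geq 3$, then $\xi=0$ by Lemma \ref{divisible}. If $i=1$ or $G$ is finite, the injections of Lemma \ref{resolution} carry $\xi$ to an $N$-torsion class with the same splitting fields, lying in $\Hh^2$ of a torus split by $F$. So we may assume that $i=2$ and that $G = T$ is a torus.

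Take $1 \to S \to P \to T \to 1$ as in Lemma \ref{resolution}, with $P = \R_{F/K}(\Gm)^r$. By Lemma \ref{divisible}, the sequence
\[
\Hh^2(K,S) \xrightarrow{\ \iota\ } \Hh^2(K,P) \xrightarrow{\ \pi\ } \Hh^2(K,T) \longrightarrow 0
\]
is exact and its first term is divisible. Write $\xi = \pi(\alpha)$. Then $N\alpha \in \ker(\pi)$, so $N\alpha = N\iota(\sigma)$ for some $\sigma \in \Hh^2(K,S)$. The class $\beta := \alpha - \iota(\sigma)$ satisfies $N\beta = 0$ and $\pi(\beta) = \xi$. By (B), it is a tuple $(\beta_1,\dots,\beta_r)$ of elements of $\Br(F)[N]$.

For $E/K$ finite Galois, the $F$-algebra $F \otimes_K E$ is a product of copies of $EF$. If $EF$ splits every $\beta_j$, then $\beta_E = 0$ by (B), and hence $\xi_E = \pi(\beta_E) = 0$.
\end{proof}

\section{Splitting cohomology classes}
\label{splittingsection}

We now obtain the criterion from which all of the theorems follow.

\begin{proposition}
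\label{criterion}
In the situation of Proposition \ref{lift}, there is a finite set $\Sigma$ of places of $F$ such that $\xi$ is split by every finite Galois extension $E/K$ with $N \mid d_w(E)$ for all $w \in \Sigma$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the set of places at which some $\beta_j$ has a nonzero invariant. It is finite by (D). At a place of $EF$ above a place $w$ of $F$, the invariant of $(\beta_j)_{EF}$ is $d_w(E)\cdot\mathrm{inv}_w(\beta_j)$. This is zero for $w \notin \Sigma$ by definition, and for $w \in \Sigma$ because $N\beta_j = 0$. So $(\beta_j)_{EF} = 0$ by (D), and Proposition \ref{lift} applies.
\end{proof}

\begin{proof}[Proof of Theorems \ref{quantitative} and \ref{quantitativemult}]
Choose a finite Galois extension $F/K$ splitting the group, and let $\Sigma$ be given by Proposition \ref{criterion} with $N=p^n$. The cyclic extension of degree $p^n$ provided by Lemma \ref{cyclic} splits $\xi$.
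\end{proof}

\begin{proof}[Proof of Theorems \ref{infinite} and \ref{infinitemult}]
Let $K_0$ be the global function field of which $L$ is the given extension, and let $\xi \in \Hh^i(L,T)[\ell^n]$. The torus $T$ descends to a finite subextension of $L/K_0$, and Galois cohomology commutes with filtered unions of fields \cite[Ch.\,I, \S2.2, Prop.\,8]{SerreGC}. Hence, for a large enough finite subextension $K$, the torus is defined over $K$ and $\xi$ comes from a class $\xi' \in \Hh^i(K,T)[\ell^n]$. The extension $L/K$ is again Galois, locally infinite and $\ell$-primary.

Choose a finite Galois extension $F/K$ splitting $T$, and let $\Sigma$ be given by Proposition \ref{criterion} for $\xi'$ and $N = \ell^n$. The subfield $E \subset L$ provided by Lemma \ref{insideL} splits $\xi'$, so $\xi = 0$. This proves Theorem \ref{infinite}.

Finally, let $M$ be as in Theorem \ref{infinitemult}. The group $\Hh^2(L,M)$ is killed by a power of $\ell$, and by Lemma \ref{resolution} with $k = L$ it embeds in $\Hh^2(L,S')$ for an $L$-torus $S'$. It therefore vanishes by Theorem \ref{infinite}.
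\end{proof}

\begin{thebibliography}{NSW}

\bibitem[Bo]{Borovoi} M.~Borovoi, {\em The period and index of a Galois cohomology class of a reductive group over a local or global field}, arXiv:2410.04474.

\bibitem[BR]{BR} M.~Borovoi and Z.~Reichstein, with appendices by M.~Borovoi and P.~Gille, {\em The power operation in the Galois cohomology of a reductive group over a global field}, arXiv:2403.07659.

\bibitem[CTS]{CTS} J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc, {\em Principal homogeneous spaces under flasque tori: applications}, J.~Algebra \textbf{106} (1987), 148--205.

\bibitem[Mi1]{MilneEC} J.\,S.~Milne, {\em \'Etale Cohomology}, Princeton University Press, 1980.

\bibitem[Mi2]{MilneAG} J.\,S.~Milne, {\em Algebraic Groups}, Cambridge University Press, 2017.

\bibitem[NSW]{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, {\em Cohomology of Number Fields}, 2nd ed., Springer, 2008.

\bibitem[Ro]{Rosengarten} Z.~Rosengarten, {\em Splitting $p$-primary cohomology classes of tori in characteristic $p$}, arXiv:2511.22797.

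\bibitem[Se1]{SerreGC} J.-P.~Serre, {\em Galois Cohomology}, Springer, 1997.

\bibitem[Se2]{SerreLF} J.-P.~Serre, {\em Local Fields}, Graduate Texts in Mathematics 67, Springer, 1979.

\end{thebibliography}

\end{document}
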